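# Entropy, dimension and complexity along arbitrary Følner sequences: the sharp comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson proved that entropy, Hausdorff dimension and Kolmogorov complexity rate coincide for subshifts over $\mathbb N^d$ and $\mathbb Z^d$. This was later extended to tempered Følner sequences in amenable groups. We determine what happens without temperedness. To a Følner sequence we attach a combinatorial constant $\delta\in[0,1]$, and we prove that the possible pairs (entropy, dimension) are exactly the pairs $(h,d)$ with $(1-\delta)h\le d\le h$ and $h\ge0$. Every value of $\delta$ occurs in every countably infinite amenable group. The theorems of Simpson, Brudno and Shannon–McMillan–Breiman each hold if and only if $\delta=0$.

## 1. Setting and results

### Definitions

Logarithms are to base 2. Let $G$ be a countably infinite amenable group. Let $\mathcal F=(F_n)$ be a Følner sequence, so that $|gF_n\triangle F_n|=o(|F_n|)$ for all $g\in G$. We assume throughout that
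$$\sum_n2^{-\varepsilon|F_n|}<\infty\quad\text{for every }\varepsilon>0.\tag{G}$$
This is automatic for strictly increasing sequences. It also holds for tempered sequences without repetitions (§6).

Let $A$ be a finite alphabet with $|A|\ge2$ and a distinguished symbol $0$. The shift on $A^G$ is $(gx)(u)=x(ug)$. A *subshift* is a nonempty closed invariant set $X\subseteq A^G$. Write $x_F$ for the restriction of $x$ to $F$, and $X_F=\{x_F:x\in X\}$. The entropy of $X$ is
$$\operatorname{ent}X=\lim_n\frac{\log|X_{F_n}|}{|F_n|}.$$

Call a sequence of sets $D_n\subseteq A^{F_n}$ *$s$-small* if $|D_n|\le2^{s|F_n|}$ for all $n$. Let $\dim X$ be the infimum of the $s>0$ for which there is an $s$-small sequence such that every $x\in X$ has $x_{F_n}\in D_n$ for infinitely many $n$.

This is the usual critical exponent for covers by $F_n$-cylinders with weights $2^{-s|F_n|}$. Indeed, by (G), the tails of such a sequence are covers whose $(s+\varepsilon)$-weights tend to zero. Conversely, given for each $k\ge1$ a cover of $s$-weight at most $2^{-k}$ using only indices $n\ge k$, the union of these covers is $s$-small. In particular, if the $F_n$ increase strictly to $G$, then $\dim X$ is the Hausdorff dimension for Simpson's metric, in which the distance from $x$ to $y$ is $2^{-|F_n|}$ for the largest $n$ with $x_{F_n}=y_{F_n}$.

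Identify $G$ with $\mathbb N$. Let $\mathrm K$ be Kolmogorov complexity relative to any fixed oracle for which multiplication is computable and $\mathrm K(F_n)=o(|F_n|)$. By (G), any oracle that computes multiplication and lists the $F_n$ in order of size will do. No oracle is needed for a computable strictly increasing sequence in a computable group. Put
$$\underline\kappa(x)=\liminf_n\frac{\mathrm K(x_{F_n})}{|F_n|},\qquad \overline\kappa(x)=\limsup_n\frac{\mathrm K(x_{F_n})}{|F_n|},\qquad \operatorname{effdim}X=\sup_{x\in X}\underline\kappa(x).$$
The last formula is Mayordomo's characterization of effective Hausdorff dimension, as used in [S].

### Previous results

For cubes in $\mathbb N^d$ and $\mathbb Z^d$, Simpson [S] proved that $\operatorname{ent}X=\dim X=\operatorname{effdim}X$. He also proved that $\overline\kappa\le\operatorname{ent}X$ on $X$, and that $\underline\kappa(x)=\operatorname{ent}X$ for some $x\in X$. He asked for an extension to other groups and semigroups, and for a proof that avoids measure-theoretic entropy.

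The strongest extensions known to us assume that $\mathcal F$ is *tempered*, meaning $|\bigcup_{k<n}F_k^{-1}F_n|=O(|F_n|)$.

* Dou and Zhang [DZ], improving on Zheng and Chen [ZC], proved that Bowen's dimensional entropy equals topological entropy along tempered sequences. In particular $\dim X=\operatorname{ent}X$. Day [D] obtained the subshift result for two-sided tempered sequences.
* Alpeev [A] proved $\overline\kappa\le\operatorname{ent}X$ without temperedness. For tempered sequences he proved that some point has $\underline\kappa=\operatorname{ent}X$, and he proved Brudno's theorem.
* Lindenstrauss [L] proved the pointwise ergodic and Shannon–McMillan–Breiman theorems along tempered sequences.

Recently He and Zhang [HZ] expressed topological conditional entropy through dimensional entropy along tempered sequences, and asked whether their formula holds along all Følner sequences. For a different quantity, fibrewise mean dimension, a non-tempered counterexample appears in [QLZ].

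### New results

For finite $E\subseteq G$ and $0<\lambda\le1$, put
$$\operatorname{Hal}_\lambda(E)=\{g\in G:\ |E\cap F_ng|>\lambda|F_n|\text{ for some }n\},\qquad C(\lambda)=\sup_{E\ne\emptyset}\frac{|\operatorname{Hal}_\lambda(E)|}{|E|}.$$
These are the halo set and the Tauberian constant of differentiation theory; see [HP]. The function $C$ is nonincreasing and $C(1)=0$. Define the **defect** of $\mathcal F$ by
$$\delta=\delta(\mathcal F)=\inf\{\lambda\in(0,1]:C(\lambda)<\infty\}.$$
An index $n$ contributes at most $|F_n||E|$ points to the halo, so finitely many indices never affect $\delta$.

**Theorem A.**

1. Every subshift $X$ satisfies
$$(1-\delta)\operatorname{ent}X\le\dim X\le\operatorname{effdim}X\le\operatorname{ent}X.$$
Every $x\in X$ has $\overline\kappa(x)\le\operatorname{ent}X$, and some $x\in X$ has $\underline\kappa(x)\ge(1-\delta)\operatorname{ent}X$.
2. Whenever $0\le h<\log|A|$ and $(1-\delta)h\le d\le h$, some subshift $X\subseteq A^G$ has $\operatorname{ent}X=h$ and $\dim X=\operatorname{effdim}X=d$.
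3. For every $\tau\in[0,1]$, the group $G$ has a strictly increasing Følner sequence with union $G$ and defect $\tau$.

**Theorem B.** The following are equivalent.

* (a) $\delta=0$.
* (b) Every subshift $X\subseteq A^G$ has $\dim X=\operatorname{ent}X$.
* (c) Every subshift $X\subseteq A^G$ has a point with $\underline\kappa(x)=\overline\kappa(x)=\operatorname{ent}X$.
* (d) (Brudno.) For every ergodic invariant measure $\mu$ on $A^G$, $\mathrm K(x_{F_n})/|F_n|\to h(\mu)$ almost everywhere.
* (e) (Shannon–McMillan–Breiman.) For every such $\mu$, $-\log\mu[x_{F_n}]/|F_n|\to h(\mu)$ almost everywhere.
* (f) For every ergodic probability-preserving action and every bounded measurable $f$, $|F_n|^{-1}\sum_{g\in F_n}f(g\omega)\to\int f$ almost everywhere.

Here $h(\mu)$ is the measure entropy and $[w]$ is the cylinder of a pattern $w$. The equivalence of (a) and (f) is in the spirit of classical transference and Banach principles [C, BJ]. Its equivalence with (b)–(e) is the new part.

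Tempered sequences have defect zero, but so do natural non-tempered ones, such as the standard Følner sequence of the lamplighter group (§6). At the other extreme, even $\mathbb Z$ has an increasing exhaustive Følner sequence along which binary subshifts of entropy arbitrarily close to $1$ can have Hausdorff dimension $0$.

In §7 we extend the sharp inequality to cancellative amenable monoids and to all compact metric systems, and we answer the question of He and Zhang negatively. The proof of Theorem A(1) uses no invariant measure and no ergodic theorem. For cubes it is therefore a proof of the kind Simpson requested.

## 2. Upper bounds

We use Finner's inequality [F]. Suppose $f_c$ are finitely many nonnegative functions of independent random variables, and each variable is used by at most $r$ of the functions. Then
$$\mathbb E\prod_cf_c^{1/r}\le\prod_c(\mathbb Ef_c)^{1/r}.$$

For a finite nonempty $W\subseteq G$ and a probability vector $q$ on $A^W$, put
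$$\ell_q(x)=-\frac{\log q(x_W)}{|W|}\in[0,\infty],\qquad F^\circ=\{c\in F:Wc\subseteq F\}.$$
Note that $|F_n\setminus F_n^\circ|=o(|F_n|)$. For $w\in A^F$, the sum $L(w)=\sum_{c\in F^\circ}\ell_q(cx)$ is the same for all extensions $x$ of $w$.

**Lemma 1.** We have $\sum_{w\in A^F}2^{-L(w)}\le|A|^{|F\setminus F^\circ|}$. If $q$ is rational, then uniformly in $x$,
$$\mathrm K(x_{F_n})\le\sum_{c\in F_n}\ell_q(cx)+o(|F_n|).\tag{1}$$

*Proof.* Give $x$ independent uniform coordinates. Apply Finner's inequality with $r=|W|$ to $f_c=q((cx)_W)$, $c\in F^\circ$. Each $f_c$ has mean $|A|^{-|W|}$, so $\mathbb E2^{-L}\le|A|^{-|F^\circ|}$. This is the first claim.

Given $F_n$, we can compute a list of $A^{F_n}$ in order of increasing $L$, since the numbers $2^{-|W|L(w)}$ are rational. The position $j$ of $w$ in the list satisfies $j2^{-L(w)}\le|A|^{|F_n\setminus F_n^\circ|}$. Describing $F_n$ and $j$ gives (1). ∎

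Taking $q$ uniform on $X_W$ in the first claim gives the known formula
$$\operatorname{ent}X=\inf_W\frac{\log|X_W|}{|W|}.$$
If subshifts $X_k$ decrease to $X$, then $(X_k)_W=X_W$ for large $k$, by compactness. Hence
$$\operatorname{ent}\bigcap_kX_k=\lim_k\operatorname{ent}X_k.\tag{2}$$

Let $z_n^W(x)$ be the proportion of $c\in F_n$ such that $x$ vanishes on $Wc$. In (1), take $q$ to be the average of the uniform distribution on $X_W$ and the point mass at the zero pattern. For $x\in X$ we obtain
$$\frac{\mathrm K(x_{F_n})}{|F_n|}\le\bigl(1-z_n^W(x)\bigr)\frac{\log|X_W|}{|W|}+\frac1{|W|}+o(1).\tag{3}$$
Taking $W=F_m$ and letting $m\to\infty$ gives $\overline\kappa(x)\le\operatorname{ent}X$. Also, the sequence
$$D_n=\{w\in A^{F_n}:\mathrm K(w)\le s|F_n|-1\}\tag{4}$$
is $s$-small. Using it for $s>\operatorname{effdim}X$ gives $\dim X\le\operatorname{effdim}X$. This proves the upper bounds in Theorem A(1).

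## 3. The lower bound

We distribute the information in one very large random pattern among its sites. We show that it is spread almost evenly outside a small exceptional set, and then apply the halo inequality to that set.

The first step is a likelihood-ratio estimate, similar to the one in the sandwich argument of Algoet and Cover [AC]. Below, $H$ denotes the Shannon entropy of a finite random variable.

**Lemma 2.** Let $x$ be a random element of $A^G$, with any distribution, and let $\Lambda\subseteq G$ be finite. There are random variables $\phi_g\ge0$, vanishing for $g\notin\Lambda$, such that $\Phi(F)=\sum_{g\in F}\phi_g$ satisfies $\mathbb E\Phi(\Lambda)=H(x_\Lambda)$ and
$$\mathbb E\bigl[2^{\Phi(F)}\mathbf 1_{\{x_F=w\}}\bigr]\le1\qquad\text{for all finite }F\subseteq G\text{ and }w\in A^F.\tag{5}$$

*Proof.* Write $\Lambda=\{g_1,\dots,g_m\}$. Let $p_i(\,\cdot\mid a_1,\dots,a_{i-1})$ be the conditional distribution of $x(g_i)$ given the earlier coordinates, chosen arbitrarily when the condition has probability zero. Put
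$$\phi_{g_i}=-\log p_i\bigl(x(g_i)\mid x(g_1),\dots,x(g_{i-1})\bigr).$$
The chain rule gives $\mathbb E\Phi(\Lambda)=H(x_\Lambda)$.

Replacing $F$ by $F\cap\Lambda$ can only increase the expectation in (5), so assume $F\subseteq\Lambda$. The expectation is then at most
$$\sum_{a\in A^\Lambda,\ a_F=w}\ \prod_{i:\,g_i\notin F}p_i(a_i\mid a_1,\dots,a_{i-1}).$$
Summing out the free coordinates from last to first shows that this equals $1$. ∎

**Proposition 3.** Let $h\ge0$, and let $x^1,x^2,\dots$ be random elements of $A^G$ with the following properties.

* (i) $H(x^j_{F_j})\ge(h-o(1))|F_j|$.
* (ii) For every $\eta>0$ there are a finite $W$ with $|W|\ge1/\eta$ and a probability vector $q$ on $A^W$ such that $\mathbb E(\ell_q(gx^j)-h)_+\le\eta$ for all $j$ and all $g\in F_j$.

Let $(D_n)$ be $s$-small with $0<s<(1-\delta)h$, and let $\beta>0$. Then there is $N$ such that for every $M\ge N$,
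$$\limsup_{j\to\infty}\frac1{|F_j|}\sum_{g\in F_j}\Pr\bigl[(gx^j)_{F_n}\in D_n\text{ for some }n\in[N,M]\bigr]\le\beta.$$

*Proof.* Choose $\lambda\in(\delta,1)$ and $\varepsilon\in(0,h)$ with
$$(1-\lambda-\varepsilon)(h-\varepsilon)\ge s+\varepsilon.$$
Choose $\eta>0$ with $2C(\lambda)\eta/\varepsilon\le\beta/2$, and take $W,q$ from (ii). Choose $N$ so that $|F_n^\circ|\ge(1-\varepsilon)|F_n|$ for $n\ge N$, and $\sum_{n\ge N}2^{-\varepsilon|F_n|}\le\beta/2$.

Fix $M$. Apply Lemma 2 to $x=x^j$ and $\Lambda=F_j$, and put $a_g=\Phi(Wg)/|W|$. All terms $o(\cdot)$ below refer to $j\to\infty$.

*Step 1: $a_g$ is rarely much above $h$.* By (5), the variable $U=2^{\Phi(Wg)}q((gx)_W)$ has mean at most $1$. By concavity, $\mathbb E\log(1+U)\le1$. Since
$$a_g\le\ell_q(gx)+\frac{\log(1+U)}{|W|},$$
we obtain
$$\mathbb E(a_g-h)_+\le2\eta\qquad(g\in\Lambda).\tag{6}$$
The same argument with the uniform vector in place of $q$ gives $\mathbb Ea_g\le\log|A|+1$ for every $g\in G$.

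*Step 2: $a_g$ is rarely much below $h$.* We have $\sum_{g\in G}a_g=\Phi(\Lambda)$, and $a_g=0$ outside $W^{-1}\Lambda$. Since $|W^{-1}\Lambda\setminus\Lambda|=o(|\Lambda|)$, hypothesis (i) and the last bound of Step 1 give
$$\sum_{g\in\Lambda}\mathbb Ea_g\ge(h-o(1))|\Lambda|.$$
Now $(h-a)_+=(h-a)+(a-h)_+$, so (6) yields
$$\sum_{g\in\Lambda}\mathbb E(h-a_g)_+\le(2\eta+o(1))|\Lambda|.$$
The random set $E=\{g\in\Lambda:a_g<h-\varepsilon\}$ therefore has expected size at most $(2\eta/\varepsilon+o(1))|\Lambda|$. Consequently
$$\mathbb E|\operatorname{Hal}_\lambda(E)|\le(\beta/2+o(1))|\Lambda|.\tag{7}$$

*Step 3: all scales at once.* All but $o(|\Lambda|)$ elements $g\in\Lambda$ satisfy $F_ng\subseteq\Lambda$ for every $n\le M$. Fix such a $g$, and let $N\le n\le M$. If $g\notin\operatorname{Hal}_\lambda(E)$, then at least $(1-\lambda-\varepsilon)|F_n|$ elements $c\in F_n^\circ$ have $cg\in\Lambda\setminus E$. In that case
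$$\Phi(F_ng)\ge\frac1{|W|}\sum_{u\in W}\Phi(uF_n^\circ g)=\sum_{c\in F_n^\circ}a_{cg}\ge(s+\varepsilon)|F_n|.$$
On the other hand, (5) gives
$$\Pr\bigl[(gx)_{F_n}\in D_n,\ \Phi(F_ng)\ge(s+\varepsilon)|F_n|\bigr]\le|D_n|2^{-(s+\varepsilon)|F_n|}\le2^{-\varepsilon|F_n|}.$$
So the probability in the statement is at most $\Pr[g\in\operatorname{Hal}_\lambda(E)]+\beta/2$. Average over $g$ and use (7). ∎

**Proof of Theorem A(1).** Let $h=\operatorname{ent}X$. By §2 only the lower bounds remain, so we may assume $(1-\delta)h>0$.

Choose one extension in $X$ of each pattern in $X_{F_j}$, and let $x^j$ be uniform on these extensions. Then (i) holds. So does (ii), with $W=F_m$ for large $m$ and $q$ uniform on $X_W$.

For each $i\ge1$, let $(D_n^i)_n$ be an $s_i$-small sequence, where $0<s_i<(1-\delta)h$. Let $N_i$ be given by Proposition 3 with $\beta=2^{-i-1}$. These values of $\beta$ sum to $1/2$. Hence, for each $M$, some value of some $gx^j$ lies in the closed set
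$$\{x\in X:\ x_{F_n}\notin D_n^i\text{ whenever }i\le M\text{ and }N_i\le n\le M\}.$$
These sets decrease with $M$. By compactness, some $x\in X$ has $x_{F_n}\notin D_n^i$ for all $i$ and all $n\ge N_i$.

Applied to a single sequence, this shows $\dim X\ge(1-\delta)h$. Applied to the sequences (4) with $s_i\uparrow(1-\delta)h$, it gives a point with $\underline\kappa(x)\ge(1-\delta)h$. ∎

We also need a version for measures.

**Corollary 4.** Let $\mu$ be an ergodic invariant measure on $A^G$, and let $(D_n)$ be $s$-small with $0<s<(1-\delta)h(\mu)$. Then almost every $x$ has $x_{F_n}\in D_n$ for only finitely many $n$. In particular,
$$\liminf_n\frac{-\log\mu[x_{F_n}]}{|F_n|}\ge(1-\delta)h(\mu)\quad\text{almost everywhere.}$$

*Proof.* Let every $x^j$ have distribution $\mu$, and put $h=h(\mu)$. Condition (i) follows from the definition of $h(\mu)$. The Shannon–McMillan theorem [K] states that $-\log\mu[x_{F_m}]/|F_m|\to h(\mu)$ in $L^1$. It gives (ii), with $W=F_m$ for large $m$ and $q(w)=\mu[w]$.

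By invariance and Proposition 3, for every $\beta>0$ there is $N$ with
$$\mu\{x:x_{F_n}\in D_n\text{ for some }n\ge N\}\le\beta.$$
This proves the first claim. For the second, take $D_n=\{w:\mu[w]\ge2^{-s|F_n|}\}$. ∎

## 4. Sharpness

The upper Banach density of $E\subseteq G$ is
$$\operatorname{bd}E=\inf_F\sup_g\frac{|E\cap Fg|}{|F|}=\lim_n\sup_g\frac{|E\cap F_ng|}{|F_n|},$$
where $F$ ranges over finite nonempty sets. The two expressions agree because
$$\sum_{c\in F_n}|E\cap Fcg|=|F|\,|E\cap F_ng|+o(|F_n|)$$
uniformly in $g$. The second expression shows that $\operatorname{bd}$ is subadditive and that $\operatorname{bd}(WE)\le|W|\operatorname{bd}E$.

**Lemma 5.** Let $0<\lambda<\delta$, $0<\varepsilon<1$ and $N\ge1$. There are $M\ge N$ and $E\subseteq G$ with $\operatorname{bd}E<\varepsilon$ such that *every* $g\in G$ satisfies $|E\cap F_ng|>\lambda|F_n|$ for some $n\in[N,M]$.

*Proof.* Put $\gamma=\varepsilon/(2|F_N|)$. We have $C(\lambda)=\infty$, even after discarding the indices below $N$. So there are finite nonempty sets $B,V$ and an integer $M\ge N$ such that $|V|>2|B|/(\gamma\varepsilon)$, and every $v\in V$ has $|B\cap F_nv|>\lambda|F_n|$ for some $n\in[N,M]$.

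We select translates of $V$ greedily, as in the quasi-tiling argument of Ornstein and Weiss. Run through an enumeration of $G$. Accept $c$ if $Vc$ has at least $\gamma|V|$ points outside the translates already accepted. Let $Z$ be the set of accepted elements, and let $U=G\setminus VZ$.

The newly covered sets are disjoint, so $\gamma|V|\,|Z\cap F_ng|\le|VF_n|$. Thus $\operatorname{bd}Z\le1/(\gamma|V|)$. Every $c\in G$, accepted or not, has $|U\cap Vc|<\gamma|V|$. Thus $\operatorname{bd}U\le\gamma$.

Set $E=BZ\cup F_NU$. Then
$$\operatorname{bd}E\le\frac{|B|}{\gamma|V|}+\gamma|F_N|<\varepsilon.$$
If $g=vc$ with $v\in V$ and $c\in Z$, then $|E\cap F_ng|\ge|B\cap F_nv|$ for all $n$. If $g\in U$, then $F_Ng\subseteq E$. In either case the conclusion holds. ∎

Call a subshift *hereditary* if it is closed under replacing any set of symbols by $0$.

**Proposition 6.** For $0<\varepsilon<1$ there is a hereditary subshift $X^*$ with $\operatorname{ent}X^*\ge(1-\varepsilon)\log|A|$ such that
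$$\limsup_nz_n^W(x)\ge\delta\qquad\text{for all }x\in X^*\text{ and all finite }W.\tag{8}$$
Every subshift $X\subseteq X^*$ satisfies $\dim X=\operatorname{effdim}X=(1-\delta)\operatorname{ent}X$.

*Proof.* If $\delta=0$, take $X^*=A^G$. Otherwise choose finite nonempty sets $W_i\uparrow G$ and numbers $\lambda_i\in(0,\delta)$ with $\lambda_i\uparrow\delta$. Apply Lemma 5 with $\lambda=\lambda_i$ and $N=i$ to obtain $M_i$ and $E_i$ with $\operatorname{bd}E_i<\varepsilon2^{-i}/|W_i|$. Define
$$X_k=\Bigl\{x:\ \max_{i\le n\le M_i}z_n^{W_i}(gx)>\lambda_i\text{ for all }g\in G\text{ and }i\le k\Bigr\}.$$
These are decreasing hereditary subshifts.

By the choice of the $E_i$, the subshift $X_k$ contains every configuration vanishing on $\bigcup_{i\le k}W_iE_i$. That set has upper Banach density less than $\varepsilon$, so $\operatorname{ent}X_k\ge(1-\varepsilon)\log|A|$. By (2), the same bound holds for $X^*=\bigcap_kX_k$. Property (8) holds by construction.

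For a subshift $X\subseteq X^*$, combine (8) with (3), take $W=F_m$, and let $m\to\infty$. This gives $\operatorname{effdim}X\le(1-\delta)\operatorname{ent}X$. Theorem A(1) then gives the equalities. ∎

So the constant $1-\delta$ is attained. Two more lemmas give the full range of pairs.

**Lemma 7.** A hereditary subshift $X$ contains a subshift of each entropy $h\in[0,\operatorname{ent}X]$.

*Proof.* It suffices to find, for each $\varepsilon>0$, a hereditary subshift $X'\subseteq X$ with $h\le\operatorname{ent}X'\le h+\varepsilon$. We can then iterate with $\varepsilon\to0$ and apply (2).

Choose $\gamma\in(0,1/2)$ with $H_2(\gamma)+\gamma\log|A|<\varepsilon$, where $H_2$ is the binary entropy function. Choose a finite $W$ with $|W|>1/\gamma$. Join distinct $g,g'\in G$ when $g'g^{-1}\in WW^{-1}$. This graph has bounded degree, so it has a proper colouring with finitely many classes $Q_1,\dots,Q_r$. Each class meets each $Wg$ at most once, so $\operatorname{bd}Q_i<\gamma$.

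Let $X^{(i)}$ be the orbit closure of the set of points of $X$ vanishing on $Q_1\cup\dots\cup Q_i$. These hereditary subshifts decrease from $X^{(0)}=X$ to a single fixed point. For large $n$, each pattern in $X^{(i-1)}_{F_n}$ differs from a pattern in $X^{(i)}_{F_n}$ at no more than $\gamma|F_n|$ sites. Consecutive entropies therefore differ by less than $\varepsilon$. Take the last $X^{(i)}$ with entropy at least $h$. ∎

We now use the tiling theorem of Downarowicz, Huczek and Zhang [DHZ, Theorem 5.2]. It provides partitions $\mathcal T_1,\mathcal T_2,\dots$ of $G$ into finite tiles with these properties:

* Each tile of $\mathcal T_k$ has the form $Sc$, where the *shape* $S\ni e$ belongs to a finite family depending on $k$.
* The least tile size $b_k$ tends to infinity.
* Each tile of $\mathcal T_{k+1}$ is a union of tiles of $\mathcal T_k$.
* Encode $\mathcal T_k$ by marking each centre $c$ with its shape. The orbit closure $\Theta_k$ of this configuration has entropy zero.

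Let $R_k$ be the union of the sets $SS^{-1}$ over the shapes of $\mathcal T_k$. In any tiling from $\Theta_k$, the tile containing $g$ lies in $R_kg$. Hence the tiles contained in $F_n$ cover all but $o(|F_n|)$ of its points, uniformly over $\Theta_k$.

**Lemma 8.** For each $t\in[0,1]$ there is a subshift whose entropy, dimension and effective dimension all equal $t\log|A|$.

*Proof.* Let $\mathcal T_0$ be the partition into singletons. We assign to every tile $T$, of every level, an integer $m(T)\in\{\lfloor t|T|\rfloor,\lceil t|T|\rceil\}$, additively under subdivision.

If $T$ splits into tiles $T_i$ of the preceding level, then either permitted value of $m(T)$ lies between $\sum_i\lfloor t|T_i|\rfloor$ and $\sum_i\lceil t|T_i|\rceil$. So it can be distributed among the $T_i$. Fix a rule for doing this that depends only on the level, the shape, the subdivision relative to the centre, and $m(T)$. Starting at ever higher levels and passing to a limit gives an assignment that obeys the rule everywhere.

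Let $Q=\{g:m(\{g\})=1\}$. Then $|Q\cap T|=m(T)$ for all tiles. Hence $|Q\cap F_ng|=(t+o(1))|F_n|$, uniformly in $g$.

For fixed $k$, the set $Qg^{-1}\cap F_n$ is determined by three pieces of data:

* the restrictions to $F_n$ of the translated tilings of levels at most $k$;
* one bit for each level-$k$ tile inside $F_n$;
* $o(|F_n|)$ further bits for the remaining sites.

As $g$ varies, there are thus at most $2^{(1/b_k+o(1))|F_n|}$ such sets. Since $k$ is arbitrary, there are $2^{o(|F_n|)}$ of them.

Let $X'$ be the orbit closure of the set of configurations vanishing outside $Q$. The preceding estimates give $\operatorname{ent}X'\le t\log|A|$. Independent uniform symbols on $Q$ define a probability measure on $X'$ that gives each $F_n$-cylinder mass at most $|A|^{-(t-o(1))|F_n|}$. By (G) and Borel–Cantelli, $\dim X'\ge t\log|A|$. The upper bounds of §2 finish the proof. ∎

**Proof of Theorem A(2).** Choose $X^*$ in Proposition 6 with entropy at least $h$. By Lemma 7 it contains a subshift $X''$ of entropy $h$, and then $\operatorname{effdim}X''=(1-\delta)h\le d$. Take $X'$ from Lemma 8 with $t\log|A|=d$. The union $X'\cup X''$ has entropy $h$, and its dimension and effective dimension equal $d$. ∎

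## 5. Proof of Theorem B

For a probability measure $\mu$ on $A^G$, let $\underline\iota(x)$ and $\overline\iota(x)$ be the lower and upper limits of $-\log\mu[x_{F_n}]/|F_n|$. As in [S, Lemma 5.2], counting descriptions gives
$$\mu\bigl\{x:\mathrm K(x_{F_n})\le s|F_n|,\ \mu[x_{F_n}]\le2^{-(s+\varepsilon)|F_n|}\bigr\}\le2^{1-\varepsilon|F_n|}.$$
Applying Borel–Cantelli for all positive rational $s$ and $\varepsilon$, we get
$$\underline\iota\le\underline\kappa\quad\text{and}\quad\overline\iota\le\overline\kappa\qquad\mu\text{-almost everywhere.}\tag{9}$$

**(a) implies (b) and (c).** This is Theorem A(1).

**(a) implies (f).** We use Calderón's transference argument [C]. Let $G$ act ergodically on $(\Omega,\nu)$, and write $\mathrm{Av}_nf(\omega)=|F_n|^{-1}\sum_{g\in F_n}f(g\omega)$.

Fix a measurable $B\subseteq\Omega$ and an integer $M$. Put $V=\bigcup_{n\le M}F_n$ and $E_\omega=\{u\in VF_j:u\omega\in B\}$. If $g\in F_j$ and $\max_{n\le M}\mathrm{Av}_n\mathbf 1_B(g\omega)>\lambda$, then $g\in\operatorname{Hal}_\lambda(E_\omega)$. Integrating over $\omega$ gives
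$$|F_j|\,\nu\{\max_{n\le M}\mathrm{Av}_n\mathbf 1_B>\lambda\}\le C(\lambda)|VF_j|\,\nu(B).$$
Let $j\to\infty$ and then $M\to\infty$. We obtain $\nu\{\sup_n\mathrm{Av}_n\mathbf 1_B>\lambda\}\le C(\lambda)\nu(B)$.

Now let $0\le f\le1$ and $\lambda\in(0,1)$. By the mean ergodic theorem, the measure of $B_m=\{|\mathrm{Av}_mf-\int f|>\lambda\}$ tends to zero. For fixed $m$, the Følner property gives $\|\mathrm{Av}_n\mathrm{Av}_mf-\mathrm{Av}_nf\|_\infty\to0$. Hence
$$\limsup_n\Bigl|\mathrm{Av}_nf-\int f\Bigr|\le\lambda+\sup_n\mathrm{Av}_n\mathbf 1_{B_m}.$$
The right side exceeds $2\lambda$ on a set of measure at most $C(\lambda)\nu(B_m)$. Let $m\to\infty$ and then $\lambda\to0$.

**(a) implies (d) and (e).** Corollary 4 gives $\underline\iota\ge h(\mu)$ almost everywhere. If $q$ is a strictly positive rational probability vector on $A^{F_m}$, then $\ell_q$ is bounded. So (1) and (f) give $\overline\kappa\le\int\ell_q\,d\mu$ almost everywhere. Let $q$ approach the marginal of $\mu$ on $F_m$, and then let $m\to\infty$. This gives $\overline\kappa\le h(\mu)$ almost everywhere. By (9), all four limits equal $h(\mu)$.

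**If $\delta>0$, then (b)–(f) all fail.** Take $X^*$ from Proposition 6. Its entropy is positive and exceeds its effective dimension, so (b) and (c) fail.

By the variational principle, topological entropy is the supremum of the entropies of ergodic measures [KL]. So $X^*$ carries an ergodic $\mu$ with $h(\mu)>(1-\delta)\operatorname{ent}X^*$. Then $\underline\kappa<h(\mu)$ everywhere on $X^*$. Thus (d) fails, and by (9) so does (e).

If (f) held, then (8) would give $\mu\{x:x\text{ vanishes on }W\}\ge\delta$ for every finite $W$. The zero configuration would then be an atom of $\mu$. By ergodicity it would have full measure, contradicting $h(\mu)>0$. ∎

## 6. Computing the defect

### Cubes

Let the $F_n$ be cubes in $\mathbb Z^d$ containing the origin. The set $\operatorname{Hal}_\lambda(E)$ is covered by finitely many cubes in which $E$ has density greater than $\lambda$. Select disjoint ones greedily, largest first. Their triples cover the halo, so $C(\lambda)\le3^d/\lambda$ and $\delta=0$.

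### Tempered sequences

A tempered Følner sequence without repetitions satisfies (G). Indeed, by temperedness all its terms of size $m$ lie in one set $U$ of size at most $cm$, with $c$ independent of $m$. For fixed $k$, each such term is a union of $\mathcal T_k$-tiles inside $U$ and $o(m)$ further points of $U$. So there are at most $2^{cm/b_k+o(m)}$ such terms. Since $k$ is arbitrary, their number is $2^{o(m)}$.

Lindenstrauss [L] proved that every Følner sequence has a tempered subsequence, and that tempered sequences satisfy (f). By Theorem B they have defect zero.

### The lamplighter group

Let $G=(\bigoplus_{\mathbb Z}\mathbb Z/2)\rtimes\langle t\rangle$, with lamp generators $a_i=t^ia_0t^{-i}$. Put
$$U_n=\{t^k:|k|\le n\},\qquad V_n=\langle a_i:|i|\le n\rangle,\qquad F_n=U_nV_n.$$
The sets $F_n$ increase to $G$. They form a Følner sequence, because $a_0F_n=F_n$ and $|tF_n\setminus F_n|=|F_n|/(2n+1)$. The sequence is not tempered: $F_{n-1}^{-1}F_n$ contains $V_{n-1}t^nV_n$, which has size $2^{3n}$, while $|F_n|=(2n+1)2^{2n+1}$.

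Define halos for the sequences $(U_n)$ and $(V_n)$ by the same formula as before. The argument for cubes, applied in each coset $\langle t\rangle g$, gives $C^U(\lambda)\le3/\lambda$. Any two cosets $V_ng$ are nested or disjoint, so $C^V(\lambda)\le1/\lambda$. Moreover,
$$|E\cap F_ng|=\sum_{v\in V_n}|E\cap U_nvg|\le|U_n|\bigl(\lambda|V_n|+|\operatorname{Hal}^U_\lambda(E)\cap V_ng|\bigr).$$
Therefore $\operatorname{Hal}_{2\lambda}(E)\subseteq\operatorname{Hal}^V_\lambda(\operatorname{Hal}^U_\lambda(E))$, and $C(2\lambda)\le3/\lambda^2$ for $\lambda\le1/2$. So $\delta=0$, and all the statements of Theorem B hold along this non-tempered sequence.

### Proof of Theorem A(3)

We add distant windows to a tempered sequence, in the spirit of divergent moving averages [BJR].

Take a tempered Følner sequence $(B_n)_{n\ge0}$ with $|B_n|\ge n^3|B_{n-1}|$. Put $\rho_n=\tau/(1-\tau)$ if $\tau<1$, and $\rho_n=n$ if $\tau=1$. Let $L_n$ be a disjoint union of right translates of $B_{n-1}$ with
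$$\rho_n|B_n|<|L_n|\le\rho_n|B_n|+|B_{n-1}|.$$
Then $(L_n)$ is a Følner sequence, and $|L_n|/(|B_n|+|L_n|)\to\tau$.

Split the positive integers into consecutive blocks $I_r$ with $|I_r|=r$. For each $r$, choose a finite nonempty $\Lambda_r$ so invariant that $E_r=\bigcup_{n\in I_r}L_n\Lambda_r$ has size at most $2|\Lambda_r|$. Then choose $g_n$, for $n\in I_r$, so that the sets $g_n\Lambda_r$ are pairwise disjoint and $L_ng_n^{-1}\cap B_n=\emptyset$. At each choice only finitely many elements are excluded.

Enumerate $G=\{u_1,u_2,\dots\}$ and set
$$F_n=\bigcup_{1\le m\le n}\bigl(B_m\cup L_mg_m^{-1}\cup\{u_m\}\bigr).$$
The terms with $m<n$ contribute $O(n^2|B_{n-1}|)=o(|B_n|)$ points. So $(F_n)$ is a Følner sequence with union $G$, and it is strictly increasing after finitely many terms are discarded. Also
$$|L_n|/|F_n|\to\tau,\qquad|F_n\setminus B_n|/|F_n|\to\tau.$$

Let $\lambda>\tau$. For large $n$, the inequality $|E\cap F_ng|>\lambda|F_n|$ implies $|E\cap B_ng|>\frac{\lambda-\tau}2|B_n|$. Since $(B_n)$ has defect zero, $C(\lambda)<\infty$.

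Let $\lambda<\tau$. If $n\in I_r$ and $v\in\Lambda_r$, then $E_r\cap F_ng_nv\supseteq L_nv$. For large $r$, the set $\operatorname{Hal}_\lambda(E_r)$ therefore contains the $r$ disjoint sets $g_n\Lambda_r$. Thus $C(\lambda)\ge r/2$ for all large $r$, and $C(\lambda)=\infty$.

Hence $\delta=\tau$. ∎

## 7. Monoids and compact systems

### Monoids

Let $P$ be a countably infinite cancellative monoid with a left Følner sequence $(F_n)$ satisfying (G). For $p,p'\in P$, the sets $pF_n$ and $p'F_n$ meet for large $n$. By Ore's theorem, $P$ embeds in a group of fractions $G$. Since $P$ generates $G$, the sequence is Følner in $G$. Compute $\delta$ there.

**Theorem A(1) and (2) hold for subshifts of $A^P$.** For (1), extend configurations by $0$ to $G$. The proof used invariance of $X$ only for shifts by elements of the sets $F_n$, and only through restrictions to the sets $F_m$. All these sets lie in $P$, so the proof applies unchanged. For (2), restrict the $G$-subshifts to $P$, which does not change their $F_n$-patterns.

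In particular, Simpson's theorem for $\mathbb N^d$ is a special case.

### Compact systems

Let $G$ act continuously on a compact metric space $(Y,\rho)$. Put
$$B_n(c,r)=\{y:\rho(gy,gc)<r\text{ for all }g\in F_n\}.$$
Consider the infimum of the $s>0$ for which there are sets $Y_n\subseteq Y$ with $|Y_n|\le2^{s|F_n|}$ such that every $y$ lies in $\bigcup_{c\in Y_n}B_n(c,r)$ for infinitely many $n$. By (G), as in §1, its limit as $r\downarrow0$ is Bowen's dimensional entropy $h^B(Y)$ from [ZC]. For subshifts, the Follner property gives $h^B=\dim$.

**Theorem C.** With the convention $0\cdot\infty=0$,
$$(1-\delta)h_{\rm top}(Y)\le h^B(Y)\le h_{\rm top}(Y).$$
The constant $1-\delta$ is optimal for every $\mathcal F$.

*Proof.* The upper bound follows by taking the $Y_n$ to be minimal spanning sets. Optimality follows from Proposition 6.

By the variational principle, it suffices to prove $h^B(Y)\ge(1-\delta)h_\mu(\mathcal P)$ for ergodic $\mu$ and finite Borel partitions $\mathcal P$ with $\mu$-null boundaries. Such partitions exist with arbitrarily small diameter, so they compute the entropy of $\mu$.

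Let $s>h^B(Y)$ and fix $k$. By amenability and ergodic decomposition, there is an ergodic invariant measure on $Y\times\Theta_k$ with first marginal $\mu$. Let $\partial_r$ be the set of points whose open $r$-ball meets more than one cell of $\mathcal P$. Then $\mu(\partial_r)\to0$ as $r\to0$.

For $(y,\mathcal T)\in Y\times\Theta_k$, define $x\in(\mathcal P\cup\{*\})^G$ as follows. Put $x(g)=*$ if the tile containing $g$ has an element $u$ with $uy\in\partial_r$. Otherwise let $x(g)$ be the cell containing $gy$. This map is equivariant, so the distribution $\nu$ of $x$ is ergodic. The probability that $x(e)=*$ is at most $|R_k|\mu(\partial_r)$, and therefore
$$h(\nu)\ge h_\mu(\mathcal P)-|R_k|\,\mu(\partial_r)\log|\mathcal P|.$$

Take sets $Y_n$ as in the definition of $h^B$, for these $s$ and $r$. If $y\in B_n(c,r)$, then at every unstarred $g\in F_n$ the symbol $x(g)$ is the cell containing $gc$. The starred subset of $F_n$ is determined by the restriction of the tiling to $F_n$, one bit per tile inside $F_n$, and $o(|F_n|)$ further bits. It thus has at most $2^{(1/b_k+o(1))|F_n|}$ possible values.

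Hence there is an $(s+2/b_k)$-small sequence $(D_n)$ such that every $x$ so constructed has $x_{F_n}\in D_n$ infinitely often. Corollary 4 gives $s+2/b_k\ge(1-\delta)h(\nu)$. Let $r\to0$, then $k\to\infty$, and then $s\downarrow h^B(Y)$. ∎

### The question of He and Zhang

Let $h^*(Y)$ be Misiurewicz's topological conditional entropy. Put $\Gamma_r(y)=\{y':\rho(gy,gy')\le r\text{ for all }g\in G\}$. For tempered sequences with $|F_n|/\log n\to\infty$, He and Zhang [HZ, Theorem 1.1] proved
$$h^*(Y)=\lim_{r\to0}\sup_yh^B(\Gamma_r(y)),$$
where $h^B$ of a subset is defined by covering only that subset. They asked whether this holds along arbitrary Følner sequences.

**The formula fails for some $Y$ whenever $\delta>0$.** Take $X^*$ from Proposition 6. Let $Y$ be the one-point compactification of $X^*\times\mathbb N$, with $G$ acting on the first coordinate and fixing the point at infinity.

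Every open cover of $Y$ has a member containing an entire invariant copy of $X^*$, so $h^*(Y)\ge\operatorname{ent}X^*$. Dimensional entropy is countably stable, so $h^B(Y)=(1-\delta)\operatorname{ent}X^*$. The right side of the formula is at most $h^B(Y)$, which is strictly less than $h^*(Y)$.

By Theorem A(3), such counterexamples exist in every countably infinite amenable group, along strictly increasing exhaustive Følner sequences.
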